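# Combining many data quality streams in the PyCBC search with guaranteed sensitivity

Claude

*Autonomous unpublished manuscript*

## Abstract

We present a time-dependent noise model for the PyCBC search that combines any number of correlated data quality streams and comes with a proven sensitivity guarantee. The model allows for changes in the loudness distribution of noise triggers and for delays between auxiliary and strain data. Its cost is linear in the number of active flags. In a binned model of the search, for every sequence of trigger counts and at every false alarm rate, its sensitive volume matches that of the best veto list or maximum-correction rule chosen in hindsight, up to explicit learning and flag-overlap terms. The learning term grows only logarithmically with the number of flags offered. When the noise is a sum of sources witnessed by flags, the method is asymptotically optimal among all uses of data quality information, whatever the overlaps. On two constructed records it provably gains at least 16% in volume over the existing correction. On a third, the existing rule for combining streams loses at least 20% compared with ignoring them. All results are analytic, and no detector data are analyzed.

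## I. Introduction

Matched filter searches such as PyCBC [1] identify gravitational waves by comparing coincident triggers with a background built from time slides. At high masses, much of this background comes from glitches. Many glitches are also recorded by auxiliary sensors, so a search can become more sensitive by using these sensors to predict its own trigger rate.

Davis, Trevor, Mozzon and Nuttall [2] introduced such a prediction into the PyCBC ranking statistic and measured gains of up to 20% in sensitive volume-time. Versions of their method were used in the fourth observing run (O4), both offline [3] and in low latency [4]. They identified three limitations. The slope of the trigger distribution is fixed in time, auxiliary data are assumed to act without delay, and correlations between streams are ignored.

In this work, we replace their correction with one that addresses all three limitations, and we prove how well the resulting search performs. Our main result is Theorem 2. It compares the new statistic with every rule that penalizes candidates using a short list of flags with little overlap, including rules tuned after seeing all of the data. The comparison holds at all thresholds and for any number of detectors. It does not require the trigger counts to be Poisson distributed or independent in time. Theorem 3 shows that the same statistic approaches the Neyman–Pearson optimum when witnessed noise sources superpose.

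The rest of this section reviews the current statistic and related work. Section II constructs the new model and proves the main result. Section III compares it with existing corrections and establishes its optimality properties. Section IV discusses limitations.

### A. Ranking candidates

The optimal ranking statistic is the ratio of the signal and noise rate densities [5]. In Ref. [2], the noise density in one detector is

$$
r_N(\hat\rho;\vec\theta;t)=\mu(\vec\theta)\,\delta(\vec\theta;t)\,\alpha(\vec\theta)\,e^{-\alpha(\vec\theta)(\hat\rho-\hat\rho_{\rm th})},
\tag{1}
$$

where $\hat\rho$ is the reweighted signal-to-noise ratio and $\vec\theta$ is the template. Templates are binned by duration, and times by the value of a data quality stream. The correction $\delta$ is the measured relative trigger rate in a bin, raised to 1 if it is smaller. With several streams, the largest of their corrections is applied. We call this the *maximum rule*.

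### B. Data quality information and earlier methods

The O4 offline search assigns $\delta$ to three detector states [3], defined by nearby gated glitches and by the iDQ classifier [6]. PyCBC Live uses two states and refits them daily [4]. GstLAL has used a prescribed function of the iDQ output [7]. Other methods build ordered veto lists [8] or learn from the strain surrounding a candidate [9]. These methods were assessed empirically, and we know of no guarantee on their sensitive volume.

Our construction borrows from online learning:

- Choosing a forecast so that a weighted collection of tests cannot gain is defensive forecasting [10]. Ref. [11] gives a recent second-order version. Our weight update is that of Ref. [12].
- Randomizing between adjacent forecasts goes back to Foster [13].
- A single forecast that serves many decision problems is an omnipredictor [14]. Okoroafor, Kleinberg and Kim [15] construct one online using threshold tests, which we also use.
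- Winnow [16] and its randomized version [17] compete with short disjunctions, with a penalty logarithmic in the number of features, for one fixed tradeoff between the two kinds of error.

References [15] and [17] are the closest to our single-detector bound. Applied directly to lists of $s$ out of $K$ flags, the finite-class algorithm of Ref. [15] needs a weight for each of about $K^s$ lists, and its error bound scales with the square root of the record length. Winnow is efficient, but it does not supply a rate that can be multiplied across detectors. Our choice of tests gives one rate for all tradeoffs, at linear cost, with an error set by the triggers that survive the list and by its dead time. We then carry this bound through the coincidence step.

## II. Improved noise model

### A. Binning the parameter space

We bin triggers by template and also by $\hat\rho$. Each bin receives its own correction, so the slope and shape of the distribution may change with time.

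Divide the record of each of $D$ detectors into $T$ slots. For a given detector and bin, let $n(t)\in[0,1]$ be the number of triggers in slot $t$, divided by a fixed upper bound $n_{\max}$ on that number. We call $n(t)$ the count.

Let $x$ denote all parameters of a coincidence other than its slots $t_1,\dots,t_D$. It determines a bin in each detector, whose counts we write as $n_d(t)$. A detection rule is a set $A$ of accepted points $(x,t_1,\dots,t_D)$. We model its false alarm rate and sensitive volume by

$$
F(A)=\int b(x)\Big\langle \mathbf 1_A\prod_{d}n_d(t_d)\Big\rangle dx,
\qquad
V(A)=\int \sigma(x)\,\langle \mathbf 1_A\rangle\,dx .
\tag{2}
$$

Angle brackets denote an average over all choices of slots. The time-independent noise and signal densities $b$ and $\sigma$ are positive, integrable and taken as known. We write $V_{\rm tot}=\int\sigma\,dx$. For a randomized rule, $F$ and $V$ are also averaged over its random draws.

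Equation (2) is the model in which our results hold. It assumes that the signal density is constant over the record, and that the remaining parameters of a noise trigger have a fixed distribution *within its bin*. Equation (1) makes the stronger assumption that this distribution is fixed across all $\hat\rho$.

Averaging over slots is the same as averaging over all cyclic time slides. Suppose the detectors' records are independent and have shift-invariant distributions, as time slides presuppose. If the procedure below starts at an independent uniformly random slot in each detector and wraps around, all slides have the same distribution. The quantities in Eq. (2) then have the same expectations as their zero-lag counterparts.

### B. Binary and non-binary data quality streams

We represent the streams of each detector by binary flags $\phi_1(t),\dots,\phi_K(t)$, with $\phi_1\equiv1$. A binary stream is already a flag. A non-binary stream supplies a flag for each of its bins and for each chosen threshold.

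Delayed or widened copies of a flag are included as further flags. So are copies restricted to one analysis period. The flags may be correlated in any way.

### C. Calculating the correction

The following procedure is run separately for each detector and bin. Choose $0<\epsilon\le1/4$, a grid ratio $h>1$, and a floor $0<\nu<1$. The floor may differ between bins. Choose levels

$$
\nu=u_0<u_1<\dots<u_L=1,\qquad u_{j+1}\le h u_j,\qquad L=\lceil \ln(1/\nu)/\ln h\rceil .
$$

Define $w_u(v)=\min(1,u/v)$. For each $i=0,\dots,L$ and each flag $k$, we use the following tests $f(t,v)$ of a proposed rate $v$:

$$
\mathbf 1[v\le u_i],\qquad -w_{u_i}(v),\qquad \phi_k(t)\,w_{u_i}(v).
\tag{3}
$$

The first type detects excess triggers at times predicted to be quiet. The second detects overestimated rates. The third detects excess triggers during a flag, while discounting times already predicted to be noisy. This discount is what lets the method handle correlated flags.

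Each test has a weight $W_f$. Tests of the first two types start at $1/[3(L+1)]$, and those of the third type start at $1/[3K(L+1)]$. The initial weights sum to 1.

At slot $t$, before reading $n(t)$, compute $S_j=\sum_f W_f\, f(t,u_j)$. Select a reference level $p(t)$ and an output rate $P(t)$ as follows.

1. If $S_0\le0$, set $P=p=\nu$.
2. If every $S_j>0$, set $P=p=1$.
3. Otherwise, take the first $j$ with $S_{j+1}\le0$ and set $p=u_j$. Using an independent random draw, set $P=u_{j+1}$ with probability $S_j/(S_j-S_{j+1})$, and $P=u_j$ otherwise.

In all cases $p\le P\le hp$. Let $T_0$ be the number of slots in which case 1 occurs.

Now read the count. Set $y(t)=\max(n(t),\nu)$ in case 1 and $y(t)=n(t)$ otherwise. Update the weights by

$$
W_f\leftarrow W_f\,\big[1+\epsilon\,\bar f(t)\,(y(t)-p(t))\big],
\qquad \bar f(t)=\mathbb E f(t,P(t)).
\tag{4}
$$

Here $\mathbb E$ and an overbar denote the average over the random draw. The weights do not depend on its outcome. Using cumulative sums over $i$, a slot with $K_t$ active flags takes $O(K_tL)$ operations.

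The new ranking statistic is

$$
R=\ln\frac{\sigma(x)}{b(x)}-\sum_{d=1}^D\ln P_d(t_d).
\tag{5}
$$

Let $A_c$ be the rule that accepts $R>\ln c$ and accepts ties with a fixed probability. Every false alarm rate between zero and that of accepting all candidates can be obtained in this way.

Since $P(t)$ is fixed before $n(t)$ is read, a signal's triggers in that slot cannot down-rank it, provided the flags do not respond to signals. If a signal can produce triggers across $g$ consecutive slots, one can run $g$ interleaved copies of the procedure. Summing their bounds multiplies the constants $r_0$ and $r_1$ below by $g$.

Define

$$
\gamma=\frac{-\ln(1-\epsilon)}{\ln(1+\epsilon)},\qquad
r_0=\frac{\ln[3(L+1)]}{\ln(1+\epsilon)},\qquad
r_1=\frac{\ln[3K(L+1)]}{\ln(1+\epsilon)}.
\tag{6}
$$

The series for the logarithm gives $1<\gamma\le1/(1-\epsilon)\le4/3$.

**Lemma 1.** *For every sequence of flags and counts, every $u>0$ and every $k$,*

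$$
\sum_t \Pr(P\le u)\,y\le\gamma\sum_t\Pr(P\le u)\,p+r_0,
\tag{7}
$$

$$
\sum_t\bar w_u\,p\le\gamma\sum_t\bar w_u\,y+r_0,
\tag{8}
$$

$$
\sum_t\phi_k\bar w_u\,y\le\gamma\sum_t\phi_k\bar w_u\,p+r_1 .
\tag{9}
$$

*Proof.* The update changes the total weight by $\epsilon\bar S(y-p)$, where $\bar S=\sum_fW_f\bar f$. In case 1, $\bar S\le0$ and $y\ge p$. In case 2, $\bar S>0$ and $y\le p$. In case 3, $\bar S=0$. The total weight therefore never increases. All weights stay positive, so each is at most 1.

For $a,a'\in[0,1]$, Bernoulli's inequality gives

$$
1+\epsilon(a-a')\ge(1+\epsilon a)(1-\epsilon a')\ge(1+\epsilon)^a(1-\epsilon)^{a'}.
$$

Take $(a,a')=(\bar fy,\bar fp)$ for tests of the first and third types, and $(a,a')=(|\bar f|p,|\bar f|y)$ for the second. Multiplying over slots and taking logarithms yields

$$
\sum_ta\le\gamma\sum_ta'+\frac{\ln(1/W_f^{\rm initial})}{\ln(1+\epsilon)} .
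$$

This proves the three inequalities when $u$ is a level.

For any other $u$, regard the tests as functions on the levels. The function $\mathbf 1[v\le u]$ is zero or equals one of the tests. The function $w_u$ is a convex combination of $w_{u_i}$ and $w_{u_{i+1}}$ when $u_i<u<u_{i+1}$. It equals $(u/\nu)w_\nu$ when $u<\nu$, and $w_1$ when $u>1$. The inequalities follow in each case. ∎

### D. Multiple data quality streams

For a list $J$ of flags, let $T_J=\sum_{k\in J}\sum_t\phi_k(t)$ be the sum of their durations. Although the procedure tests flags one at a time, it competes with all lists at once.

**Theorem 1.** *Let $C$ be a set of slots whose complement is covered by a list $J$ of at most $s$ flags. For every $u>0$,*

$$
\sum_t\mathbb E\min(P(t),u)\le h\gamma\Big[\sum_{t\in C}n(t)+r\Big]+h\gamma^2\,u\,T_J,
\qquad r=s\,r_1+r_0+\nu T_0 .
\tag{10}
$$

If discarding a slot costs as much as keeping $u$ counts, the left side is the cost that the model predicts for its own best veto. The right side is close to the actual cost of vetoing with $J$.

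*Proof.* We have $\min(P,u)=w_u(P)P$ and $P\le hp$. By Eq. (8), the left side is at most $h\gamma\sum_t\bar w_uy+hr_0$.

Every slot is in $C$ or in a flag of $J$, and $\bar w_u\le1$. Therefore

$$
\sum_t\bar w_uy\le\sum_{t\in C}n+\nu T_0+\sum_{k\in J}\sum_t\phi_k\bar w_uy .
$$

Since $p\le P$, we have $\bar w_up\le u$. Equation (9) then bounds the last term by $\gamma uT_J+sr_1$. Combining these bounds and using $\gamma>1$ gives Eq. (10). ∎

### E. Multiple detectors

We now specify the rules against which the search is compared. Such a rule assigns a penalty $q(t)$ to each slot, separately for each detector and bin. We require that an accepted candidate stays accepted when any of its slots is replaced by one of equal or lower penalty. The dependence on $x$ is unrestricted, and the rule may be chosen after seeing all counts and flags.

The rule has *type* $(s,\omega,\beta)$ if, for every nonempty set $C=\{t:q(t)\le z\}$, the complement $C^{\mathsf c}$ is covered by a list $J$ of at most $s$ flags satisfying

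$$
T_J\le|C^{\mathsf c}|+\omega T,\qquad T_J\le\beta T.
\tag{11}
$$

For a veto list, $\omega$ is the fraction of time counted more than once, and $\beta$ is the summed dead time fraction. Overlaps with flags outside $J$ play no role.

For such a rule $B$, define padded counts $n^+$ by spreading $r$ additional counts evenly over the slots of lowest penalty in each bin. Let $F^+(B)$ be its false alarm rate with these counts. Put

$$
\xi=\omega+(h\gamma^2-1)\beta,\qquad \eta=\max\frac{r_0}{\nu T},
$$

where the maximum is over detectors and bins. Finally, let $V_B$ be the integral of $\sigma$ over those $x$ that $B$ accepts at some times. Let $V_c$ be its integral over $\{\sigma/b\ge c\prod_d\nu_d\}$. Both are at most $V_{\rm tot}$.

**Theorem 2.** *For every sequence of flags and counts, every $c>0$, and every rule $B$ of type $(s,\omega,\beta)$, the condition*

$$
F(A_c)\ge(h\gamma^2)^D F^+(B)
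\tag{12}
$$

*implies*

$$
V(A_c)\ge V(B)-D\xi\,V_B-\big[(1+\eta)^D-1\big]V_c .
\tag{13}
$$

The rates $P$ do not depend on $B$, $s$, $c$ or $\sigma$. One set of corrections therefore serves every threshold and source population.

*Proof.* Fix $x$, and define

$$
U=\frac{\sigma(x)}{c\,b(x)},\qquad
\Phi=\Big\langle\mathbb E\Big(U-\prod_dP_d(t_d)\Big)_+\Big\rangle ,
$$

where $z_+=\max(z,0)$. We compare each rule with $\Phi$.

*Step 1: the new statistic.* Define two measures on the levels by

$$
\tau_d(\{v\})=\langle\Pr(P_d=v)\rangle,\qquad
\chi_d(\{v\})=\langle n_d\Pr(P_d=v)\rangle .
$$

The first is a probability measure. Let $\tau'_d$ be $\tau_d$ with extra mass $\eta$ at $\nu_d$. Since $n\le y$ and $p\le P$, Eq. (7) gives

$$
\chi_d([0,u])\le\gamma\int_{[0,u]}v\,d\tau_d'(v)\qquad\text{for all }u.
\tag{14}
$$

The acceptance probability $a(v_1,\dots,v_D)$ of $A_c$ is nonnegative and nonincreasing in each argument. In each argument it is therefore a nonnegative combination of indicators of intervals $[0,u]$. Applying Eq. (14) to one detector at a time gives

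$$
\gamma^{-D}\int a\prod_d d\chi_d
\le\int a\prod_d v_d\,d\tau'_d
\le\int a\prod_d v_d\,d\tau_d+U\big[(1+\eta)^D-1\big].
$$

The second inequality uses $a\prod_dv_d\le U$, together with the fact that the two product measures differ by a nonnegative measure of mass $(1+\eta)^D-1$. If $U<\prod_d\nu_d$, then $a=0$ and the last term can be omitted.

We also have $\int a\,(U-\prod_dv_d)\prod_dd\tau_d=\Phi$. Multiplying by $cb(x)$ and integrating over $x$ yields

$$
V(A_c)-c\gamma^{-D}F(A_c)\ge\int cb\,\Phi\,dx-\big[(1+\eta)^D-1\big]V_c .
\tag{15}
$$

*Step 2: the comparison rule.* This step is an approximate form of the fact that Blackwell's ordering of experiments [18] is preserved under products.

In one detector, group the slots by penalty, in increasing order. Starting at the origin, plot the cumulative sum of $h\gamma n^+$ against the cumulative number of slots at the end of each group. Let $m(t)$ be the slope of the greatest convex minorant of these points over the group containing $t$. Then $m$ is nonnegative and nondecreasing in $q$, and

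$$
\sum_{q(t)\le z}m(t)\le h\gamma\sum_{q(t)\le z}n^+(t)\qquad\text{for all }z.
\tag{16}
$$

Each nonempty set $C=\{m\le u\}$ has the form $\{q\le z\}$ and ends at a vertex of the minorant. Equality therefore holds on it in Eq. (16). It also contains all the padding. Theorem 1 and Eq. (11) give

$$
\sum_t\mathbb E\min(P,u)\le\sum_{t\in C}m+u|C^{\mathsf c}|+u\xi T=\sum_t\min(m,u)+u\xi T .
$$

The same bound is immediate when $C$ is empty. Hence, for all $u>0$,

$$
\langle(u-m)_+\rangle\le\langle\mathbb E(u-P)_+\rangle+\xi u .
\tag{17}
$$

When $x$ and all other slots are fixed, the slots that $B$ accepts in one detector form a set $\{q\le z\}$, possibly empty. Applying Eq. (16) to each detector in turn gives

$$
\Big\langle\mathbf 1_B\Big(U-(h\gamma)^D\prod_dn_d^+\Big)\Big\rangle
\le\Big\langle\mathbf 1_B\Big(U-\prod_dm_d\Big)\Big\rangle
\le\Big\langle\Big(U-\prod_dm_d\Big)_+\Big\rangle .
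$$

Now replace each $m_d$ by $P_d$ in turn. If the other factors have product $Q>0$, multiply Eq. (17) at $u=U/Q$ by $Q$. This shows that the replacement costs at most $\xi U$. If $Q=0$, it changes nothing. The last expression is thus at most $\Phi+D\xi U$.

When $B$ never accepts $x$, the first expression is zero and no error term is needed. Multiplying by $cb(x)$ and integrating gives

$$
\int cb\,\Phi\,dx\ge V(B)-c(h\gamma)^DF^+(B)-D\xi V_B .
\tag{18}
$$

*Step 3.* Insert Eq. (18) into Eq. (15). The false alarm terms contribute $c\gamma^{-D}[F(A_c)-(h\gamma^2)^DF^+(B)]$ to the lower bound on $V(A_c)$. By Eq. (12) this is nonnegative, which proves Eq. (13). ∎

The two searches can also be compared at the same false alarm rate.

**Corollary.** *In each bin, let $n_*>0$ be the total count in the slots of lowest penalty. Put $\Gamma=[h\gamma^2(1+\max r/n_*)]^D$. If $F(A_c)\ge F(B)$, then*

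$$
V(A_c)\ge V(B)/\Gamma-\big[D\xi+(1+\eta)^D-1\big]V_{\rm tot}.
\tag{19}
$$

*Proof.* Padding increases the count in a nonempty set $\{q\le z\}$ by a factor of at most $1+r/n_*$. Applying this to each detector gives $(h\gamma^2)^DF^+(B)\le\Gamma F(B)$. The left side of Eq. (18) is nonnegative and $\Gamma\ge1$, so we may divide its right side by $\Gamma$. Inserting the result into Eq. (15) proves the claim. ∎

For example, take $\epsilon=h-1=\nu=T^{-1/3}$. Fix $s$, $K$ and $D$, and suppose $n_*$ grows in proportion to $T$. Then

$$
V(A_c)\ge V(B)-D\omega V_{\rm tot}-O(T^{-1/3}\ln T)\,V_{\rm tot}.
\tag{20}
$$

## III. Applications

### A. Existing corrections

Once their bins are supplied as flags, the following treatments of data quality are covered by Theorem 2.

| Rule | $s$ | $\omega$ |
|---|---|---|
| No data quality information | 0 | 0 |
| Two-state correction [4] | 1 | 0 |
| Three-state correction [3] | 2 | 0 |
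| Increasing function of binned iDQ, as in [7], using threshold flags | 1 | 0 |
| One binned stream [2] | number of penalized bins | 0 |
| Maximum rule [2] or veto list [8] | number of penalized bins or flags | their overlap |

The entries follow because the times with penalty above a given value form a union of the stated bins or flags. They refer to one table of corrections. Periodic refits of the table are covered by flags restricted to each period, with a correspondingly larger $s$.

By Eq. (20), the new statistic is asymptotically at least as sensitive as each of the first five rules. It also matches the last, up to the overlap term. These statements remain true if each rule is given the best choice of streams, delays and $\hat\rho$-dependent penalties in hindsight.

### B. Changes of slope and correlated flags

We next show that the improvement can be strict. The records below are constructed examples.

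Take $D=2$ and $n_{\max}=1$. Let $x\ge40$ be a scalar, with $b\propto e^{-x}$ and $\sigma\propto x^{-4}$. This describes an exponential background and a Euclidean source population. Fix the false alarm rate at which a search without data quality information accepts $x\ge50$, and normalize its volume to 1.

In each detector, let $T=3\times10^7$. A *core* of 900,000 slots contains one loud trigger per slot. The other slots form 970 pieces of 30,000 slots, each containing 100 loud triggers. A flag consisting of the core and one piece covers 3.1% of the time. It leaves 96,900 of the 997,000 loud triggers unflagged. The slots may occur in any order.

*A change of slope.* Supply one such flag. Let every slot without a loud trigger contain a quiet one, which is counted in $\delta$ but is too quiet to form a candidate. The total trigger rate is then constant. The corrections of Refs. [2–4] all equal 1, and their volume is 1.

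*Correlated flags.* Instead omit the quiet triggers and supply all 970 flags. They have identical corrections and together cover the whole record. The maximum rule is therefore constant, and its volume is again 1.

For the new statistic, add arbitrary further flags up to $K=10^6$. Choose $\epsilon=0.05$, $h=1.05$ and $\nu=10^{-3}$. Then

$$
L=142,\quad r_0<125,\quad r_1<408,\quad h\gamma^2<1.161,\quad (1+\eta)^2-1<0.0085 .
$$

Let $B$ veto one of the original flags in each detector and accept $x\ge46.2$. It has type $(1,0,0.031)$, so $\xi<0.005$. Using only $T_0\le T$, we have $r<30{,}533$. Condition (12) holds because

$$
1.161^2\left(\frac{96{,}900+30{,}533}{997{,}000}\right)^2e^{3.8}<1 .
$$

In both examples, Theorem 2 gives

$$
V(A_c)\ge(0.969^2-0.01)\left(\frac{50}{46.2}\right)^3-0.0085\left(\frac{50}{40}\right)^3>1.16 .
\tag{21}
$$

This gain is at equal false alarm rate, and it includes the cost of learning among a million flags.

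*A loss from the maximum rule.* Davis et al. expected that their rule would not perform worse than ignoring the streams. This can fail even when every correction is measured exactly.

Let a core occupy a fraction $10^{-4}$ of a long record and contain 10% of the triggers, with the rest spread evenly outside it. Take 4999 flags, each consisting of the core and its own disjoint fraction $10^{-4}$ of the record. Each has $\delta\ge500$, and together they cover half the time.

The unflagged half contains at least 45% of the triggers. At the fixed false alarm rate, the threshold when neither detector is flagged must therefore be at least $50+2\ln0.45>48.4$. Since $\ln(\sigma/b)$ has slope between 0 and 1, each flagged detector raises the threshold by at least $\ln500>6.2$. The volume of the maximum rule is thus at most

$$
\frac14\left(\frac{50}{48.4}\right)^3+\frac12\left(\frac{50}{54.6}\right)^3+\frac14\left(\frac{50}{60.8}\right)^3<0.80 .
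\tag{22}
$$

By Eq. (20) with $s=0$, the new statistic has volume at least $1-o(1)$ as this record grows.

### C. Superposed noise sources

The overlap term disappears when the rates of the noise sources add. In this subsection the data are random, and $\mathbb E$, $F$ and $V$ include an average over them.

Assume that the detectors are independent. In each detector and bin, suppose that the mean of $n(t)$, given that detector's auxiliary data and earlier triggers, is

$$
\lambda(t)=\sum_{k\in J}\lambda_k\phi_k(t),\qquad |J|\le s,\quad 1\in J,\quad \lambda_k>0,\quad\lambda_1\ge2\nu .
\tag{23}
$$

The list $J$ and the constants $\lambda_k$ are unknown and may differ between bins. Each source can therefore have its own loudness distribution. The term $\lambda_1$ represents noise that is always present.

Let $N=\mathbb E\sum_t\lambda(t)$, and define

$$
\zeta=\max\frac{(\gamma+h\gamma-2)N+2sr_1+3hr_0}{\nu T},
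\tag{24}
$$

where the maximum is over detectors and bins.

**Theorem 3.** *Assume Eq. (23) and fix $c>0$. Let $B$ be any rule that uses $x$, the auxiliary data, and the triggers preceding the candidate's slot in each detector. It may also use the true rates. If $F(B)\le F(A_c)$, then*

$$
V(A_c)\ge V(B)-\big[(1+\zeta+\sqrt\zeta)^D-1\big]V_{\rm tot}.
\tag{25}
$$

*Proof.* We first bound $T_0$. Whenever $\Pr(P=\nu)>0$, we have $p=\nu$. Taking expectations in Eq. (7) at $u=\nu$ and using $\lambda\ge2\nu$ gives

$$
(2-\gamma)\,\nu\,\mathbb E\sum_t\mathbf 1[P=\nu]\le r_0 .
$$

Hence $\nu\,\mathbb ET_0\le3r_0/2$. Equation (8) at $u=1$ now gives

$$
\mathbb E\sum_t(P-\lambda)\le(h\gamma-1)N+3hr_0 .
\tag{26}
$$

Next define

$$
G_t(v)=\sum_{k\in J}\phi_k(t)\min(\lambda_k/v,2)=2\sum_{k\in J}\phi_k(t)\,w_{\lambda_k/2}(v).
$$

Sum Eq. (9) over $k\in J$ with $u=\lambda_k/2$, and take expectations. Because $P(t)$ is chosen before $n(t)$ is read,

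$$
\mathbb E\sum_tG_t(P)\lambda\le\gamma\,\mathbb E\sum_tG_t(P)P+2sr_1 .
$$

Since $G_t(P)P\le\lambda$, it follows that $\mathbb E\sum_tG_t(P)(\lambda-P)\le(\gamma-1)N+2sr_1$. Adding Eq. (26) yields

$$
\mathbb E\sum_t\,[G_t(P)-1](\lambda-P)\le\zeta\nu T .
\tag{27}
$$

Write $\Delta=|\lambda/P-1|$. If no active source has $\lambda_k>2P$, then $G_t(P)=\lambda/P$ and the summand equals $P\Delta^2$. Otherwise $G_t(P)\ge2$ and $\lambda>2P$, so the summand is at least $P\Delta$.

Thus $\psi=\min(\Delta^2,\Delta)$ satisfies $\mathbb E\langle\psi\rangle\le\zeta$. Since $\Delta\le\psi+\sqrt\psi$, Jensen's inequality gives

$$
\mathbb E\langle\Delta\rangle\le\zeta+\sqrt\zeta .
\tag{28}
$$

For either rule, conditioning and the independence of the detectors allow us to replace $\prod_dn_d$ by $\prod_d\lambda_d$ in the expected false alarm rate. Using $F(B)\le F(A_c)$, we obtain

$$
V(B)-V(A_c)\le\int\mathbb E\Big\langle(\mathbf 1_B-\mathbf 1_{A_c})\Big(\sigma-cb\prod_d\lambda_d\Big)\Big\rangle dx .
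$$

Let $Z=\prod_d\lambda_d/P_d$. Where only $A_c$ accepts, $cb\prod_dP_d\le\sigma$, and the integrand is at most $\sigma(Z-1)$. Where only $B$ accepts, $cb\prod_dP_d\ge\sigma$, and the integrand is at most $\sigma(1-Z)$. Finally, $|Z-1|\le\prod_d(1+\Delta_d)-1$. Independence and Eq. (28) give Eq. (25). ∎

With fixed $\nu$ and $\epsilon=h-1=T^{-1/2}$, we have $\zeta=O(s\ln(KT)/\sqrt T)$. In this setting, no classifier using the same information can retain an advantage in volume as the record grows.

### D. Large numbers of auxiliary monitors

Unused flags enter the constants in Eq. (6) only through $\ln K$. We finish by showing that this dependence is necessary for the single-detector comparison. We use a standard construction for learning disjunctions [16, 17].

Fix $0<u\le1/2$, and define the cost of keeping a set $C$ of slots as $\sum_{t\in C}n(t)+u|C^{\mathsf c}|$. Suppose $K>2s$, and put $M=s\lfloor\log_2((K-1)/s)\rfloor$.

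**Proposition.** *Let $T=M\ell$, where $\ell$ is an integer with $\ell u\ge2$. There is a set of at most $K$ flags with the following property. For every method that decides on slot $t$ without using $n(t)$, some sequence of counts makes its expected cost exceed that of a veto by $s$ disjoint flags by at least $\sqrt{MuT/32}$.*

*Proof.* Split the slots into $M$ blocks of length $\ell$, arranged in $s$ equal groups. Besides $\phi_1$, include a flag for every union of blocks within a group. This takes at most $K$ flags, and any union of blocks can be vetoed by $s$ disjoint flags.

Draw the counts independently from a Bernoulli distribution of mean $u$. The method's decision at $t$ is independent of $n(t)$, so its expected cost is $uT$.

Let $X$ be the count in a block minus $\ell u$. Vetoing exactly the blocks with $X>0$ has expected cost $uT-M\,\mathbb EX_+$. The variance of $X$ is $v=\ell u(1-u)\ge\ell u/2\ge1$, and $\mathbb EX^4\le v+3v^2\le4v^2$. Hölder's inequality gives

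$$
\mathbb EX_+=\frac12\mathbb E|X|\ge\frac{v^{3/2}}{2(\mathbb EX^4)^{1/2}}\ge\frac{\sqrt v}{4}.
$$

The average excess cost is therefore at least $\sqrt{MuT/32}$, and some sequence attains at least this average. ∎

For our method, Eq. (7) bounds the expected cost of keeping $\{P\le u\}$ by $\gamma\sum_t\mathbb E\min(P,u)+r_0$. The best list costs at most $uT$, since it may veto everything.

Take $h=1+\epsilon$, $\nu=1/T$ and $\epsilon=\sqrt{s\ln K/(uT)}$. Suppose that $\epsilon\le1/4$ and $K>\max(L,2s^2)$. Theorem 1 then bounds our excess cost over any $s$ disjoint flags by $O(\sqrt{uT\,s\ln K})$. This matches the proposition up to a constant factor.

## IV. Conclusions

We have constructed a data quality correction that accommodates changing slopes, delayed couplings and many correlated streams. Within the binned search model, it competes with the best short list of flags at every false alarm rate and for every sequence of counts. It is asymptotically at least as sensitive as the single-stream and O4 corrections, and it is strictly better on explicit records. When witnessed noise sources superpose, it approaches the optimal search.

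These guarantees have limits. They are weak in bins with few triggers, and their additive terms, measured in triggers, grow in proportion to $n_{\max}$. Outside the superposition model, the comparison with heavily overlapping lists is also weak. Equation (2) omits changes of detector sensitivity within a record and noise that is correlated between sites.

We have not applied the method to LIGO data. The percentages in Section III B describe constructed records and should not be compared with the measured gains of Ref. [2]. An injection study is needed to determine the gain in an observing run. Such a study requires only the existing trigger lists and flags, because the correction is calculated after matched filtering.
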